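\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{calc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\DeclareMathOperator{\KVol}{KVol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Algebraic intersection for double regular polygons]
{Algebraic intersection for double regular polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

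\section{Introduction}
This note is about closed curves on the affine images of a double regular
polygon. Boulanger, Lanneau and Massart found the optimal bound for the
algebraic intersection of two such curves in terms of their lengths. We give a
short proof of their theorem.

\subsection{Motivation and results}
Let $X$ be a closed oriented surface with a flat metric, cone points allowed.
Write $\Int$ for the intersection form on $H_1(X,\RR)$ and $l$ for length. The
size of the intersection form is measured by the scale invariant quantity
\[
\KVol(X)=\Vol(X)\cdot K(X),\qquad
K(X)=\sup_{\alpha,\beta}\frac{\Int(\alpha,\beta)}{l(\alpha)\,l(\beta)},
\]
in which $\alpha$ and $\beta$ are piecewise smooth closed curves.

Fix an odd integer $n\geq5$ and put $\Phi=2\cos\frac\pi n$. Two regular
$n$-gons glued along parallel sides form a translation surface $X_0$. Its
affine images, up to rotation and scaling, form a Teichm\"uller curve
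$\mathcal T_n=\HH/\Gamma_n$, where $\Gamma_n$ is the Hecke group with
fundamental domain
\[
\mathcal D=\{\tau\in\HH:\ |\re\tau|\leq\Phi/2,\ |\tau|\geq1\}
\]
(see \S\ref{sec:veech}). We represent each surface of $\mathcal T_n$ by a point
of $\mathcal D$, and write $\gamma_{0,\infty}$ for the imaginary axis.

\begin{Theo}[{\cite[Theorem 1.1]{BLM}}]\label{thm:main}
Let $n\geq 5$ be odd. Every $X\in\mathcal T_n$ satisfies
\[
\KVol(X)=\frac{\frac n2\cot\frac\pi n\cdot\frac1{\sin\frac\pi n}}
{\cosh d_{\mathrm{hyp}}(X,\gamma_{0,\infty})}.
\]
\end{Theo}

\begin{Cor}[\cite{BLM}]\label{cor:main}
On $\mathcal T_n$, the function $\KVol$ has minimum $\frac n2\cot\frac\pi n$,
attained only at $X_0$, and maximum $\frac n2\cot\frac\pi n/\sin\frac\pi n$,
attained exactly on $\gamma_{0,\infty}$. On each $X\in\mathcal T_n$, the images
of two sides of $X_0$ realize the supremum $K(X)$.
\end{Cor}

\subsection{Context and history}
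General properties of $\KVol$ were established by Massart and
Muetzel~\cite{MM}. Cheboui, Kessi and Massart~\cite{CKM} began its study on
Teichm\"uller curves, in the square-tiled case.

The proof of Theorem~\ref{thm:main} in~\cite{BLM} has two stages. On $X_0$,
saddle connections are subdivided with the help of transition diagrams, and the
crossings of the pieces are counted case by case. The result is then carried to
$\mathcal T_n$. This takes estimates for pairs of periodic directions, a
reduction based on the $\Gamma_n$-orbits of hyperbolic geodesics, and the
minimization of a function of two variables.

Boulanger~\cite{Bou23,Bou25} adapted the method to regular polygons with an
even number of sides. Boulanger and Pasquinelli~\cite{BP} extended
Theorem~\ref{thm:main} to the Bouw--M\"oller surfaces with one singularity,
which gives the only other proof we know of. It too has two stages: a count of
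crossings, valid for a large class of surfaces made of convex polygons with no
acute angle, and an extension to the Teichm\"uller disc through cylinder
decompositions.

\subsection{Comparison of the proofs}
We keep three things from \cite{BLM,BP}: the extremal pair of curves, the idea
of cutting curves along the sides of the polygons, and the idea of interpolating
between staircase surfaces and regular polygons.

The difference is that we do not count the crossings of the pieces. In real
homology, each piece is a nonnegative combination of at most three sides or
diagonals. Any two sides or diagonals have intersection $0$ or $\pm1$, because
they can be placed in different polygons. This gives the sharp bound on the two
vertical edges of the right half of $\mathcal D$. It then holds in between,
since squared lengths are affine in $\re\tau$ when $|\tau|$ is fixed.

No result of \cite{BLM,BP} is used, and the Veech group serves only to
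parametrize $\mathcal T_n$. On the other hand, the counting method also controls
geometric intersection (see~\cite{Bou25}), which our argument does not address.

\subsection{Organization of the paper}
Notation is fixed in \S\ref{sec:background}. In \S\ref{sec:curves} we prove two
lemmas about $X_0$, and in \S\ref{sec:disc} we derive the theorem from them.

\section{Background}\label{sec:background}

\subsection{The double $n$-gon and its chords}
Let $\zeta=e^{i\pi/n}$, and let $P\subset\CC$ be a regular $n$-gon centred at
$0$, with sides of length $1$, one of them horizontal. Call its vertices $V_j$,
$j\in\ZZ/n\ZZ$, in cyclic order. The surface $X_0$ is the disjoint union of $P$
and $-P$, with each side $e_j=[V_j,V_{j+1}]$ glued by translation to
$[-V_{j+1},-V_j]$. Its area is $\frac n2\cot\frac\pi n$.

A \emph{chord} is an oriented side or diagonal of $P$ or of $-P$. The vector of
a chord is $\ell\zeta^k$ for some $k\in\ZZ$, with $\ell=1$ for a side and
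$\ell\geq\Phi$ for a diagonal. Since $n$ is odd, every $\zeta^k$ is the vector
of a suitably oriented side.

\subsection{Veech group and coordinates on $\mathcal T_n$}\label{sec:veech}
For $\tau\in\HH$, let $X_\tau$ be the image of $X_0$ under the real linear map
\[
M_\tau:\ x+y\zeta\longmapsto x+y\tau\qquad(x,y\in\RR).
\]
Thus $X_\zeta=X_0$, and
\begin{equation}\label{eq:vol}
\Vol(X_\tau)=\frac n2\cot\frac\pi n\cdot\frac{\im\tau}{\sin\frac\pi n}.
\end{equation}
We use $M_\tau$ to identify curves on $X_0$ with curves on $X_\tau$. This
preserves $\Int$. Length on $X_\tau$ is denoted by $l_\tau$.

Veech~\cite{Veech} showed that the Veech group of $X_0$ is generated by the
rotation $z\mapsto\zeta z$ and the shear $z\mapsto z+2\cot\frac\pi n\,\im z$. In
the basis $(1,\zeta)$ their matrices are
$\left(\begin{smallmatrix}0&-1\\1&\Phi\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&\Phi\\0&1\end{smallmatrix}\right)$. Hence
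$\tau\mapsto X_\tau$ identifies $\HH/\Gamma_n$ with $\mathcal T_n$, where
$\Gamma_n$ is generated by $\tau\mapsto\tau+\Phi$ and $\tau\mapsto-1/\tau$. This
is the identification used in~\cite{BLM}, whose right-angled staircase is $X_i$
up to scale.

The reflection $r(z)=-\bar z$ preserves $P$, and
$rM_\tau r=M_{\Phi-\bar\tau}$. So $X_\tau$ is isometric to
$X_{\Phi-\bar\tau}=X_{-\bar\tau}$. As $K$ does not depend on the orientation, it
is enough to compute it on
\[
\mathcal D_+=\{\tau\in\HH:\ 0\leq2\re\tau\leq\Phi,\ |\tau|\geq1\}.
\]

\section{Curves on the double $n$-gon}\label{sec:curves}

\subsection{Intersections of chords}

\begin{Lem}\label{lem:chords}
All the vertices give the same point $o$ of $X_0$, so that chords are simple
closed curves. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\Int(e_j,e_k)=\pm1$ whenever $j\neq k$;
\item $|\Int(\delta,\delta')|\leq1$ for all chords $\delta,\delta'$;
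\item $\Int(\delta,\delta')=0$ if the chords $\delta,\delta'$ are parallel.
\end{enumerate}
\end{Lem}

\begin{proof}
The gluing along $e_j$ joins the corner at $\pm V_j$ to the corner at
$\mp V_{j+1}$. Turning around the image of $V_0$, we therefore visit the corners
$V_0,-V_1,V_2,-V_3,\dots$, and since $n$ is odd we visit all $2n$ of them. On
the way we cross $e_0,\dots,e_{n-1},e_0,\dots,e_{n-1}$, in this order. So the
ends of $e_j$ and $e_k$ alternate around $o$, which is their only common point.
This proves the first assertion and~(i).

The chords $[V_j,V_k]$ of $P$ and $[-V_k,-V_j]$ of $-P$ have the same vector,
and both are homologous to $e_j+\dots+e_{k-1}$. We may thus move a chord to
whichever polygon we like. For~(ii), put $\delta$ in $P$ and $\delta'$ in $-P$.
Then either they are the same side, up to orientation, or they are simple closed
curves meeting only at~$o$.

For~(iii), put both chords in $P$. Their common perpendicular bisector is an
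axis of symmetry of $P$ and of $-P$. The reflection in this axis induces an
orientation-reversing homeomorphism of $X_0$ which reverses each of the two
chords. Hence
$\Int(\delta,\delta')=-\Int(-\delta,-\delta')=-\Int(\delta,\delta')$.
\end{proof}

\subsection{Decomposition into chords}
A \emph{segment} is an oriented line segment $\sigma=[a,b]$ of positive length
in $P$ or in $-P$, going from a point of one side to a point of another side. A
side is itself a segment, since it joins its two neighbours. A closed geodesic
of $X_\tau$ is straight away from $o$, so it is a finite concatenation of
segments.

We close up each segment by joining its endpoints to the vertices with
barycentric weights, a classical device (compare~\cite{Whitney}). For a point
$a=(1-s)A_0+sA_1$ of a side $[A_0,A_1]$, consider the real $1$-chain
\[
\kappa(a)=(1-s)\,[A_0,a]+s\,[A_1,a],
\]
where constant paths count as zero. As a chain in $X_0$, it depends only on the
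image of $a$ in $X_0$, and its boundary is $a-o$. So
\[
\hat\sigma=\kappa(a)+\sigma-\kappa(b)
\]
is a real cycle. If a closed curve $\alpha$ is the concatenation of segments
$\sigma_1,\dots,\sigma_m$, the terms $\kappa$ cancel, and
\begin{equation}\label{eq:sum}
\alpha=\hat\sigma_1+\dots+\hat\sigma_m\quad\text{in }H_1(X_0,\RR).
\end{equation}

\begin{Lem}\label{lem:segment}
Let $\sigma$ be a segment with vector $x+y\zeta$. Then $\hat\sigma$ is
homologous to a combination of chords with nonnegative weights such that
\[
p\leq|x|,\qquad q\leq|y|,\qquad N\leq|x+y\zeta|.
\]
Here $N$ is the total weight, $p$ is the weight of the chords not parallel
to~$\zeta$, and $q$ is the weight of the chords that are not horizontal.
\end{Lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7,line join=round]
\begin{scope}
\foreach \k in {0,...,6} {\coordinate (V\k) at ({90+\k*360/7}:1);}
\fill[gray!15] (V2)--(V1)--(V6)--(V5)--cycle;
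\draw (V0)--(V1)--(V2)--(V3)--(V4)--(V5)--(V6)--cycle;
\draw[very thick,-stealth] (V2)--(V5);
\draw[very thick,-stealth] (V1)--(V6);
\draw[very thick,-stealth] (V2)--(V6);
\coordinate (a) at ($(V2)!0.35!(V1)$);
\coordinate (b) at ($(V5)!0.6!(V6)$);
\draw[red,thick,-stealth] (a) node[left]{$a$}--(b) node[right]{$b$};
\node[left] at (V2) {$A_0$};  \node[above left] at (V1) {$A_1$};
\node[right] at (V5) {$B_0$}; \node[above right] at (V6) {$B_1$};
\end{scope}
\begin{scope}[xshift=3.3cm]
\foreach \k in {0,...,6} {\coordinate (W\k) at ({90+\k*360/7}:1);}
\fill[gray!15] (W0)--(W1)--(W6)--cycle;
\draw (W0)--(W1)--(W2)--(W3)--(W4)--(W5)--(W6)--cycle;
\draw[very thick,-stealth] (W1)--(W6);
\draw[very thick,-stealth] (W0)--(W6);
\coordinate (c) at ($(W0)!0.45!(W1)$);
\coordinate (d) at ($(W0)!0.7!(W6)$);
\draw[red,thick,-stealth] (c) node[above left]{$a$}--(d) node[above right]{$b$};
\node[above] at (W0) {$A_0=B_0$};
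\node[left] at (W1) {$A_1$}; \node[right] at (W6) {$B_1$};
\end{scope}
\end{tikzpicture}
\caption{A segment $[a,b]$ and, in bold, the chords that replace it.}
\label{fig:trapezoid}
\end{figure}

\begin{proof}
The segment $\sigma=[a,b]$ joins two sides $[A_0,A_1]$ and $[B_0,B_1]$ of one
polygon. A reflection of the polygon exchanges these sides, and we choose the
labels so that it sends $A_0$ to $B_0$ and $A_1$ to $B_1$. Then $A_0A_1B_1B_0$
is an isosceles trapezoid with bases $[A_0,B_0]$ and $[A_1,B_1]$. One base is
reduced to a point if the two sides are adjacent (Figure~\ref{fig:trapezoid}).
Write
\[
a=(1-s)A_0+sA_1,\qquad b=(1-t)B_0+tB_1 .
\]
Exchanging the indices $0$ and $1$ if necessary, assume $s\leq t$. The
combination we want is
\begin{equation}\label{eq:three}
(1-t)\,[A_0,B_0]+s\,[A_1,B_1]+(t-s)\,[A_0,B_1],
\end{equation}
where a base reduced to a point is omitted. As chains in the polygon,
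$\hat\sigma$ and~\eqref{eq:three} have the same boundary, namely the formal sum
\[
(1-t)B_0+tB_1-(1-s)A_0-sA_1 .
\]
They are therefore homologous. Evaluating this sum in $\CC$ shows that the
weighted sum of the vectors of the chords is $b-a=x+y\zeta$.

The bases point in the same direction. By the inscribed angle theorem, this
direction makes an angle $\pi/n$ with that of $[A_0,B_1]$. So our chords point
in two consecutive directions $\zeta^k,\zeta^{k+1}$. Now
\[
\zeta^k=\frac{\sin((1-k)\pi/n)}{\sin(\pi/n)}
+\frac{\sin(k\pi/n)}{\sin(\pi/n)}\,\zeta .
\]
Each of these two coordinates is either zero or at least $1$ in absolute value,
and it never takes strictly opposite signs at $k$ and $k+1$. Thus no
cancellation occurs in the weighted sums giving $x$ and $y$. Since chords have
length at least $1$, we get $|x|\geq p$ and $|y|\geq q$.

Finally, in one of the two directions only diagonals of the polygon occur.
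Indeed, if the two sides are adjacent then the single base is a diagonal, and
otherwise $[A_0,B_1]$ is a diagonal. Project orthogonally onto the other
direction. Each of our chords has projection at least
$\min(1,\Phi\cos\frac\pi n)$, which equals $1$ because $n\geq5$. Hence
$|x+y\zeta|\geq N$.
\end{proof}

\section{Computation of $\KVol$ on the Teichm\"uller disc}\label{sec:disc}
We prove the main theorem in the following form.

\begin{Theo}\label{thm:K}
For every $\tau\in\mathcal D$ we have $K(X_\tau)=1/|\tau|$. This value is
attained by the sides of $X_0$ parallel to $1$ and to $\zeta$.
\end{Theo}

Let us first check that this gives the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
By Theorem~\ref{thm:K} and~\eqref{eq:vol},
\[
\KVol(X_\tau)=\frac n2\cot\frac\pi n\cdot\frac1{\sin\frac\pi n}\cdot
\frac{\im\tau}{|\tau|}\qquad(\tau\in\mathcal D).
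\]
This is Theorem~\ref{thm:main}, since
$\cosh d_{\mathrm{hyp}}(\tau,\gamma_{0,\infty})=|\tau|/\im\tau$. On $\mathcal D$
we have $|\re\tau|/|\tau|\leq\cos\frac\pi n$, so
$\sin\frac\pi n\leq\im\tau/|\tau|\leq1$. Equality holds on the right exactly on
$\gamma_{0,\infty}$. It holds on the left exactly at the corners $\zeta$ and
$\zeta-\Phi$, both of which represent $X_0$.
\end{proof}

\subsection{Interpolation between the edges of $\mathcal D_+$}
The upper bound already holds for each pair of segments.

\begin{Prop}\label{prop:segments}
For all $\tau\in\mathcal D_+$ and all segments $\sigma,\sigma'$,
\[
|\tau|\cdot|\Int(\hat\sigma,\hat\sigma')|\leq l_\tau(\sigma)\,l_\tau(\sigma').
\]
\end{Prop}

\begin{proof}
Put $L=|\tau|\geq1$ and $I=|\Int(\hat\sigma,\hat\sigma')|$. Let $x,y,p,q,N$ be
as in Lemma~\ref{lem:segment} for $\sigma$, and let $h=N-q$ be the weight of the
horizontal chords. Primes denote the same quantities for $\sigma'$.

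By Lemma~\ref{lem:chords} and bilinearity, $I$ is at most the total weight of
the non-parallel pairs formed by a chord of $\sigma$ and a chord of $\sigma'$,
the weight of a pair being the product of the two weights. Such a pair has
nonzero determinant in the basis $(1,\zeta)$, so it is counted in $pq'$ or in
$qp'$. Also, its two chords are not both horizontal. Therefore
\begin{equation}\label{eq:two}
I\leq pq'+qp'\qquad\text{and}\qquad I\leq hq'+qh'+qq'.
\end{equation}
To bound the right-hand sides, note that for $u,v,u',v'\geq0$ and $\mu\in\CC$
with $|\mu|=L$ and $\re\mu\geq0$,
\begin{equation}\label{eq:mu}
uv'+vu'+vv'\re\mu\ \leq\ \re\frac{(u+v\mu)(u'+v'\mu)}{\mu}
\ \leq\ \frac{|u+v\mu|\,|u'+v'\mu|}{L}.
\end{equation}
Indeed, the middle term exceeds the left one by $uu'\re(1/\mu)\geq0$.

For $0\leq\lambda\leq\Phi$ set
\[
Q(\lambda)=x^2+\lambda xy+L^2y^2,\qquad
Q'(\lambda)=x'^2+\lambda x'y'+L^2y'^2 .
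\]
These are positive, as $\Phi<2L$. At $\lambda=2\re\tau$ they equal
$l_\tau(\sigma)^2$ and $l_\tau(\sigma')^2$. So it suffices to prove that
\begin{equation}\label{eq:goal}
Q(\lambda)\,Q'(\lambda)\geq L^2I^2\qquad\text{for }0\leq\lambda\leq\Phi .
\end{equation}
Since $Q$ and $Q'$ are affine in $\lambda$, the function $\log Q+\log Q'$ is
concave, and only the two endpoints need checking.

\smallskip
\noindent\textbf{At $\lambda=0$,} take $\mu=iL$. Lemma~\ref{lem:segment} gives
\[
Q(0)\geq p^2+L^2q^2=|p+q\mu|^2,
\]
and likewise for $Q'$. Now~\eqref{eq:goal} follows from~\eqref{eq:mu} and the
first bound in~\eqref{eq:two}.

\smallskip
\noindent\textbf{At $\lambda=\Phi$,} take $\mu=1+i\sqrt{L^2-1}$.
Lemma~\ref{lem:segment} gives
\[
Q(\Phi)=|x+y\zeta|^2+(L^2-1)y^2\geq N^2+(L^2-1)q^2=|h+q\mu|^2,
\]
and likewise for $Q'$. Now~\eqref{eq:goal} follows from~\eqref{eq:mu} and the
second bound in~\eqref{eq:two}.
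\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:K}]
The sides parallel to $1$ and to $\zeta$ have lengths $1$ and $|\tau|$ on
$X_\tau$. Suitably oriented, they have intersection $1$ by
Lemma~\ref{lem:chords}(i). Hence $K(X_\tau)\geq1/|\tau|$.

For the converse we may assume $\tau\in\mathcal D_+$, by \S\ref{sec:veech}. Let
$\alpha,\beta$ be closed curves with $\Int(\alpha,\beta)>0$. Replace each by a
shortest curve of $X_\tau$ in its free homotopy class. This preserves the
intersection and does not increase the lengths. The two curves are now closed
geodesics, hence concatenations of segments $\sigma_j$ and $\sigma'_k$
respectively. By~\eqref{eq:sum} and Proposition~\ref{prop:segments},
\[
\Int(\alpha,\beta)=\sum_{j,k}\Int(\hat\sigma_j,\hat\sigma'_k)
\leq\frac1{|\tau|}\sum_{j,k}l_\tau(\sigma_j)\,l_\tau(\sigma'_k)
=\frac{l_\tau(\alpha)\,l_\tau(\beta)}{|\tau|}.\qedhere
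\]
\end{proof}

\begin{Rema}
The lower bound $K(X_\tau)\geq1/|\tau|$ holds for every $\tau\in\HH$, and
$\KVol(X_\tau)$ is $\Gamma_n$-invariant. It follows that a point of $\mathcal D$
minimizes the distance to $\gamma_{0,\infty}$ within its $\Gamma_n$-orbit. The
distance in Theorem~\ref{thm:main} may thus equally be measured in the quotient
$\mathcal T_n$.
\end{Rema}

\end{document}
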